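\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[The Brillouin focusing equation]{Nonexistence, exact multiplicity and
stability of periodic solutions of the Brillouin focusing equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive $2\pi$-periodic solutions of the Brillouin equation
$$
x''+b(1+\cos t)x=\frac1x \eqno{(*)}
$$
for all $0<b\le b_2$, where $(b_1,b_2)\approx(0.1645,0.4449)$ is the first
instability interval of the associated Mathieu equation. There is a number
$b^*\in(0.24,0.25)$ such that $(*)$ has exactly one such solution for $b\le b_1$
and for $b=b^*$, exactly two for $b_1<b<b^*$, and none for $b^*<b\le b_2$. This
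disproves the long-standing conjecture that $(*)$ has such a solution for every
$b\in(0,1/4)$. When there are two solutions, the one with the larger maximum is
hyperbolic, and the other is elliptic if $b\ge1/6$. The proofs do not use a
computer.
\end{abstract}
\maketitle

\section{Introduction}

Consider the Brillouin equation
\begin{equation}\label{br}
x''+b(1+\cos t)x=\frac1x,\qquad x>0,
\end{equation}
where $b>0$ is a constant. It governs the radius of an axially symmetric electron
beam focused by a periodic magnetic field \cite{BPS,TorresBook}. Throughout, a
\emph{periodic solution} of the nonlinear equation is a positive solution of
period $2\pi$. Early numerical experiments led to the conjecture that
(\ref{br}) has a periodic solution for every $b\in(0,1/4)$.

The problem is tied to the Mathieu equation $\psi''+b(1+\cos t)\psi=0$. Let
$(b_1,b_2)$ be its first instability interval and $(b_2,b_3)$ the stability
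interval that follows. For orientation, $b_1\approx0.16448$, $b_2\approx0.4449$
and $b_3\approx0.929$; these decimals are not used in the proofs.

T.~Ding \cite{Ding} proved existence for $b<1/16$. The range was enlarged by
Y.~Ye and X.~Wang \cite{YeWang} and by M.~Zhang \cite{Zhang96,Zhang98}, who
reached $b<0.16448$. P.J.~Torres \cite{Torres} studied uniqueness and
ellipticity for small $b$, and M.~Garrione and M.~Zamora \cite{GZ} found
solutions for $b\in[0.4705,0.59165]$. A proof of the conjecture was announced in
\cite{RCS}, but later work treats the question as open, and Theorem \ref{A} below
excludes an affirmative answer. The closest result to ours is due to R.~Castelli
and M.~Garrione \cite{CG}, who established the following by rigorous
computation.\medskip
\begin{quotation}
There is a $\beta^*\approx0.248$ such that (\ref{br}) has a periodic solution for
every $b\in(0,\beta^*]$. The branch has a fold at $\beta^*$, and there are at
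least two periodic solutions for a range of $b$ near $\beta^*$.\medskip
\end{quotation}
As they observe, this casts doubt on the conjecture. It does not decide it,
because following one branch does not exclude others, which might be large or not
even. We account for all periodic solutions.

\begin{thm}\label{A}
There is a number $b^*\in(b_1,b_2)$, with $0.24<b^*<0.25$, such that the
following statements hold.
\begin{enumerate}
\item Equation \textup{(\ref{br})} has exactly one periodic solution if
$0<b\le b_1$ or $b=b^*$, and exactly two if $b_1<b<b^*$. These solutions are even
and strictly decreasing on $[0,\pi]$.
\item It has no periodic solution if $b^*<b\le b_2$, and at least one if
$b_2<b<b_3$. In particular, the conjecture is false.
\item For $b_1<b<b^*$, label the solutions so that $x_-(0)<x_+(0)$. Then $x_+$ is
hyperbolic, hence unstable. The solution $x_-$ is elliptic for every
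$b\in[1/6,b^*)$, and Lyapunov stable for almost every such $b$.
\end{enumerate}
\end{thm}

Most of the argument does not depend on the particular weight. Consider
\begin{equation}\label{gen}
x''+bp(t)x=\frac1x,\qquad x>0,
\end{equation}
where
\begin{equation}\label{P}
p\in C^1(\mathbb R)\text{ is even and $2\pi$-periodic},\qquad
p'<0\text{ on }(0,\pi),\qquad p(\pi)\ge0.
\end{equation}
Let $b_1$ and $b_2$ be the first eigenvalues of $\psi''+bp\psi=0$ under the
conditions $\psi'(0)=\psi(\pi)=0$ and $\psi(0)=\psi'(\pi)=0$, respectively. For
$p=1+\cos t$ these are the numbers above. We call a periodic solution
\emph{bell-shaped} if it is even and $x'<0$ on $(0,\pi)$. We write $\Delta(x)$
for the trace of the monodromy matrix of its variational equation.

\begin{thm}\label{B}
Assume \textup{(\ref{P})}.
\begin{enumerate}
\item If $0<b\le b_2$, every periodic solution of \textup{(\ref{gen})} is
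bell-shaped.
\item There is a $b^*>b_1$ such that \textup{(\ref{gen})} has exactly one
bell-shaped solution $x_-$ for $0<b\le b_1$, exactly two, $x_-$ and $x_+$, for
$b_1<b<b^*$, exactly one, $x^*$, for $b=b^*$, and none for $b>b^*$.
\item With the labelling $x_-(0)<x_+(0)$, the ratio $x_+/x_-$ is strictly
decreasing on $[0,\pi]$. Moreover $\Delta(x_-)<2$, $\Delta(x^*)=2$ and
$\Delta(x_+)>2$.
\end{enumerate}
\end{thm}

Since $\Delta=2$ at a fold, the number $\beta^*$ of \cite{CG} must equal $b^*$.
We make no use of that computation.

The plan of the proof comes from the work of H.~Chen and Y.~Li \cite{ChenLi} on
the damped Duffing equation with a cubic nonlinearity, which builds on that of
R.~Ortega \cite{Ort}. There, a disconjugacy condition orders the periodic
solutions, the convexity or concavity of the cubic on a half-line leaves no room
for three ordered solutions, and the place of a solution in the order decides its
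stability. This cannot be applied to $x$ itself, since two periodic solutions of
(\ref{br}) always cross. We apply it to $w=-x'/x$, which satisfies a forced
equation of Duffing type,
\[
w''-4ww'+2b(1+\cos t)w+2w^3=-b\sin t.
\]
Two further ingredients are needed. A symmetry theorem (Lemma \ref{sym}) places
$w$ on a half-line for $t\in[0,\pi]$. A change of unknown (Lemma \ref{key})
absorbs the term $ww'$ and leaves a cubic term of the right sign. The same
convexity yields the inequality $b^*<1/4$.

We fix some notation.
\begin{enumerate}
\item $q=bp$.
\item For $V\in C[0,\pi]$, $\lambda(V)$ is the first Dirichlet eigenvalue of
$-d^2/dt^2-V$ on $[0,\pi]$.
\item $x(t;b,\al)$ is the solution of (\ref{gen}) with $x(0)=\al$, $x'(0)=0$.
It is even, and it is periodic if and only if $x'(\pi)=0$.
\end{enumerate}

\section{Disconjugacy and linear periodic problems}

In this section we collect the linear tools, and use them to prove symmetry and a
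nonresonance result. We assume (\ref{P}) throughout.

All solutions of (\ref{gen}) are global. Indeed, the function
\begin{equation}\label{H}
H=x'^2+x^2-2\log x\ \ge\ x'^2+\tfrac12x^2
\end{equation}
satisfies $H'=2(1-q)xx'$, so that $|H'|\le CH$.

\begin{lma}\label{lin}
Let $V,V_1,V_2\in C[0,\pi]$.
\begin{enumerate}
\item If $z\in C^2(0,\pi)$ satisfies $z>0$ and $z''+Vz<0$ on $(0,\pi)$, then
$\lambda(V)>0$.
\item If $z\in C^2[0,\pi]$ vanishes at both ends, and $z>0$ and $z''+Vz>0$ on
$(0,\pi)$, then $\lambda(V)<0$.
\item If $\lambda(V_1)>0$, $\lambda(V_2)>0$ and $V\le\frac12(V_1+V_2)$, then a
nontrivial solution of $z''+Vz=0$ has at most one zero in $[0,\pi]$.
\end{enumerate}
\end{lma}

\begin{proof}
Parts (2) and (3) follow from the Rayleigh quotient. For (1), suppose
$\lambda(V)\le0$ and let $e>0$ be the first eigenfunction. Then $W=e'z-ez'$ is
strictly increasing, and $(z/e)'=-W/e^2$. If $W(t_0)>0$ for some $t_0$, then
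$z/e\to-\infty$ as $t\to\pi$. If $W(t_0)<0$ for some $t_0$, then $z/e\to-\infty$
as $t\to0$. Either case contradicts $z>0$.
\end{proof}

Now let $V$ be even and $2\pi$-periodic. Let $\eta$ and $\chi$ solve $z''+Vz=0$
with $\eta(0)=\chi'(0)=1$ and $\eta'(0)=\chi(0)=0$. The trace $\Delta$ of the
monodromy matrix satisfies \cite[Chapter 1]{MW}
\begin{equation}\label{disc}
\Delta-2=4\eta'(\pi)\chi(\pi),\qquad \Delta+2=4\eta(\pi)\chi'(\pi).
\end{equation}
The variational equation of a periodic solution $x$ of (\ref{gen}) corresponds to
$V=q+x^{-2}$.

\begin{definition}
A periodic solution $x$ is \emph{elliptic} if $|\Delta(x)|<2$ and
\emph{hyperbolic} if $|\Delta(x)|>2$.
\end{definition}

We shall also use the third-order operator
\[
\cL f=f'''+4qf'+2q'f,
\]
familiar from the theory of the Ermakov--Pinney equation. It annihilates every
product $\phi$ of two solutions of $\psi''+q\psi=0$. For $\phi$ in its kernel,
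\begin{equation}\label{lag}
\int_r^s\phi\,\cL f\,dt=\Bigl[\phi f''-\phi'f'+(\phi''+4q\phi)f\Bigr]_r^s.
\end{equation}
If $x$ solves (\ref{gen}), then $(x^2)''=2x'^2+2-2qx^2$, and one more
differentiation gives
\begin{equation}\label{Lx}
\cL(x^2)=4x'/x.
\end{equation}

\begin{lma}\label{sym}
If $0<b\le b_2$, every periodic solution $x$ of \textup{(\ref{gen})} is even and
satisfies $x'\le0$ on $[0,\pi]$.
\end{lma}

\begin{proof}
Let $u_1$ and $u_2$ solve $\psi''+q\psi=0$ with
\[
u_1(\pi)=1,\quad u_1'(\pi)=0,\qquad u_2(\pi)=0,\quad u_2'(\pi)=-1.
\]
Since $b\le b_2$, we have $u_1>0$ on $(0,\pi]$, and so $u_1'>0$ on $[0,\pi)$. By
Sturm's separation theorem, a nontrivial solution of $\psi''+q\psi=0$ has at most
one zero in $[0,\pi]$. In particular $u_2>0$ on $[0,\pi)$. Also
$u_1u_2'-u_1'u_2=-1$, so $u_2/u_1$ is strictly decreasing on $(0,\pi]$.

First we show that $x$ is even. The function $\tilde x(t)=x(-t)$ is also a
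periodic solution. Suppose that $\tilde x\ne x$, and put
\[
D=x^2-\tilde x^2,\qquad \delta=\log(x/\tilde x).
\]
By (\ref{Lx}), $\cL D=4\delta'$. The function $D$ is odd about $0$ and about
$\pi$, so $D(0)=D(\pi)=D''(\pi)=0$. Its zeros are simple, by uniqueness for the
initial value problem. Let $s$ be its last zero in $[0,\pi)$. Exchanging $x$ and
$\tilde x$ if necessary, we may assume that $D>0$ and $\delta>0$ on $(s,\pi)$.
Then $D'(s)>0$. Take
\[
\phi=u_1(s)^2u_2^2-u_2(s)^2u_1^2.
\]
Then $\cL\phi=0$, $\phi(s)=0$, $\phi'(\pi)=0$, and $\phi<0$ on $(s,\pi]$.
Moreover
\[
u_1\phi'=2u_1'\phi-2u_1(s)^2u_2<0\qquad\text{on }(s,\pi).
\]
Hence $\phi'<0$ on $(s,\pi)$ and $\phi'(s)\le0$. Since $\delta(s)=\delta(\pi)=0$,
formula (\ref{lag}) gives
\[
0<-4\int_s^\pi\phi'\delta\,dt=\int_s^\pi\phi\,\cL D\,dt=\phi'(s)D'(s)\le0,
\]
a contradiction. Thus $x$ is even, and $x'(0)=x'(\pi)=0$.

Next, suppose that $x'>0$ somewhere in $(0,\pi)$. Then there is an interval
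$(r,s)\subset(0,\pi)$ on which $x'>0$, with $x'(r)=x'(s)=0$. Let $\psi_1$ and
$\psi_2$ solve $\psi''+q\psi=0$ with
\[
\psi_1(r)=0,\quad\psi_1'(r)=1,\qquad\psi_2(s)=0,\quad\psi_2'(s)=-1.
\]
Both are positive on $(r,s)$. From $u_1\psi_1'-u_1'\psi_1=u_1(r)\ge0$ we get
$\psi_1'(s)\ge0$. So $\phi=\psi_1\psi_2$ satisfies
$\phi''(s)=-2\psi_1'(s)\le0$. The function $f=x^2-x(r)^2$ satisfies
\[
\cL f=4x'/x-2q'x(r)^2>0\qquad\text{on }(r,s).
\]
By (\ref{lag}), $0<\int_r^s\phi\,\cL f\,dt=\phi''(s)f(s)\le0$, which is again
impossible.
\end{proof}

The next lemma is a nonresonance statement of a familiar kind; compare
\cite{Zhang98,GZ}. It serves only to show that the gap in Theorem \ref{A} ends
exactly at $b_2$.

\begin{lma}\label{nonres}
If the monodromy matrix of $\psi''+q\psi=0$ has trace in $(-2,2)$, then
\textup{(\ref{gen})} has a periodic solution.
\end{lma}

\begin{proof}
Let $x=x(\cdot\,;b,\al)$, $y=x^2$, $J=x'^2-2\log x$ and $R=\al^2+2|\log\al|$.
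Then
\[
y''=2J-2qy+(4\log x+2),\qquad J'=-qy'.
\]
Let $\al\to\infty$ or $\al\to0$, so that $R\to\infty$. By (\ref{H}) and
Gronwall's inequality, $x$ and $x'$ are $O(R^{1/2})$ on $[0,\pi]$. Integrating
(\ref{gen}) gives $\int_0^\pi x^{-1}dt=O(R^{1/2})$. As $|\log x|\le x+x^{-1}$,
the term $4\log x+2$ is $O(R^{1/2})$ in $L^1(0,\pi)$.

Therefore $(y,y',J)/R$ converges uniformly on $[0,\pi]$ to a solution of the
homogeneous linear system. The initial value of the limit is $(1,0,0)$ as
$\al\to\infty$ and $(0,0,1)$ as $\al\to0$. With $\eta$ and $\chi$ taken for
$V=q$, the two limits are $(\eta^2,2\eta\eta',\eta'^2)$ and
$(\chi^2,2\chi\chi',\chi'^2)$. By (\ref{disc}), $(\eta\eta'\chi\chi')(\pi)<0$.
So $y'(\pi)$ has opposite signs for large and for small $\al$, and vanishes for
some $\al$.
\end{proof}

\section{Proof of Theorem \ref{B}}

We prepare the proof with five lemmas. For a solution $x$ of (\ref{gen}) we
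always write $w=-x'/x$.

\begin{lma}\label{conc}
Let $x$ solve \textup{(\ref{gen})} with $x'(0)=0$ and $x'\le0$ on $[0,\pi]$. Then
\begin{enumerate}
\item $x'<0$ on $(0,\pi)$ and $x''(0)<0$; if $x'(\pi)=0$, then $x''(\pi)>0$;
\item $\lambda(q+x^{-2})>0$;
\item $w(t)\le2/(\pi-t)$ on $[0,\pi)$.
\end{enumerate}
\end{lma}

\begin{proof}
The function $z=-x'\ge0$ satisfies
\[
z''+(q+x^{-2})z=q'x<0\qquad\text{on }(0,\pi).
\]
Hence $z$ is strictly concave, which gives (1). Lemma \ref{lin}(1) then gives
(2). By concavity, $x(t)>\int_t^\pi z\ge\frac12(\pi-t)z(t)$, which is (3).
\end{proof}

Part (2) replaces the disconjugacy hypothesis of \cite{ChenLi}. It leads to the
ordering of the solutions.

\begin{lma}\label{ord}
If $x_1$ and $x_2$ are bell-shaped solutions for the same $b$, and
$x_1(0)<x_2(0)$, then $w_1<w_2$ on $(0,\pi)$.
\end{lma}

\begin{proof}
The difference $d=x_2-x_1$ solves
\[
d''+\Bigl(q+\frac1{x_1x_2}\Bigr)d=0,\qquad\text{where}\qquad
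\frac1{x_1x_2}\le\frac12\bigl(x_1^{-2}+x_2^{-2}\bigr).
\]
By Lemmas \ref{conc}(2) and \ref{lin}(3), $d$ has at most one zero in $[0,\pi]$.
The function $W=x_2x_1'-x_1x_2'=x_1x_2(w_2-w_1)$ vanishes at $0$ and $\pi$, and
$W'=x_2/x_1-x_1/x_2$ has the sign of $d$. By Rolle's theorem $W$ has no zero in
$(0,\pi)$. Since $W'(0)>0$, it is positive there.
\end{proof}

We now pass to the cubic equation. For a function $v$ put
\begin{equation}\label{N}
N_b(v)=-v''+4vv'-2v^3-2qv+q'.
\end{equation}
Equivalently, $N_b(v)=\rho'-2v\rho$ with $\rho=q+v^2-v'$. If $x$ solves
(\ref{gen}), then
\begin{equation}\label{ric}
q+w^2-w'=x^{-2},
\end{equation}
and therefore $N_b(w)=0$. Note also that
\begin{equation}\label{mono}
\partial_bN_b(v)=p'-2pv<0\quad\text{on }(0,\pi)\qquad\text{whenever }v\ge0.
\end{equation}
For a bell-shaped solution $x$ we define
\[
\mu(x)=\lambda(2x^{-2}).
\]

\begin{lma}\label{key}
Let $x$ be a bell-shaped solution of \textup{(\ref{gen})}.
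\begin{enumerate}
\item If $\hat x$ is another one for the same $b$, then $\mu(x)>0$ when
$x(0)<\hat x(0)$, and $\mu(x)<0$ when $x(0)>\hat x(0)$. Consequently there are at
most two bell-shaped solutions.
\item If $b\le b_1$, then $\mu(x)>0$.
\item If $\mu(x)=0$, and $v\in C^2[0,\pi]$ satisfies $v\ge0$, $v(0)=v(\pi)=0$ and
$N_b(v)\ge0$, then $v=w$. In particular $N_b(v)\equiv0$.
\end{enumerate}
\end{lma}

\begin{proof}
For $v\in C^2[0,\pi)$ put
\[
z=v-w,\qquad h=2w+\tfrac43z,\qquad E=\exp\Bigl(-\int_0^th\Bigr),\qquad\zeta=Ez.
\]
Since $N_b(w)=0$, we have
\begin{align*}
N_b(v)&=-z''+4(w+z)z'+(4w'-6w^2-2q)z-6wz^2-2z^3,\\
\zeta''/E&=z''-4(w+z)z'+(4w^2-2w')z+\tfrac{16}3wz^2+\tfrac{16}9z^3.
\end{align*}
Adding these and using (\ref{ric}), we obtain
\begin{equation}\label{id}
\zeta''+2x^{-2}\zeta=-E\Bigl(N_b(v)+\tfrac29(v-w)^2(v+2w)\Bigr).
\end{equation}
The last term is $2/9$ times the gap between $v^3$ and its tangent at $w$.

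(1) Take $v=-\hat x'/\hat x$. Then $\zeta(0)=\zeta(\pi)=0$. By Lemma \ref{ord},
on $(0,\pi)$ the function $\zeta$ has the sign of $\hat x(0)-x(0)$, and the right
side of (\ref{id}) is negative. Apply Lemma \ref{lin}(1) to $\zeta$ in the first
case, and Lemma \ref{lin}(2) to $-\zeta$ in the second. If there were three
bell-shaped solutions, the middle one would have both $\mu>0$ and $\mu<0$.

(2) Let $\psi''+q\psi=0$, $\psi(0)=1$, $\psi'(0)=0$. Since $b\le b_1$, we have
$\psi>0$ on $[0,\pi)$. Take $v=-\psi'/\psi$. Then $v'=q+v^2$, so $N_b(v)=0$. Also
\begin{equation}\label{wr}
(\psi x'-\psi'x)'=\psi/x,
\end{equation}
so $v>w$ on $(0,\pi)$. Now (\ref{id}) and Lemma \ref{lin}(1) give $\mu(x)>0$.

(3) Multiply (\ref{id}) by the positive Dirichlet eigenfunction belonging to
$\mu(x)=0$, and integrate over $[0,\pi]$. The left side gives zero. Both terms in
the bracket are nonnegative, so both vanish identically.
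\end{proof}

\begin{lma}\label{sign}
Let $x=x(\cdot\,;b,\al)$ be bell-shaped. Then $\partial_\al x'(\pi;b,\al)$ and
$\Delta(x)-2$ both have the sign of $-\mu(x)$. In particular, they vanish exactly
when $\mu(x)=0$.
\end{lma}

\begin{proof}
Take $\eta$ and $\chi$ for $V=q+x^{-2}$, so that $\eta=\partial_\al x$. By Lemma
\ref{conc}(2), each of them has at most one zero in $[0,\pi]$. In particular
$\chi(\pi)>0$. The function $\zeta=x'\eta-x\eta'$ satisfies
\[
\zeta(0)=0,\qquad\zeta'=2\eta/x,\qquad\zeta''+2x^{-2}\zeta=0.
\]
Thus $\zeta'(0)>0$, and by Rolle's theorem $\zeta$ has at most one zero in
$(0,\pi]$. By Sturm's theory, it has no such zero if $\mu(x)>0$, the zero is
$\pi$ if $\mu(x)=0$, and the zero is interior if $\mu(x)<0$. Hence
$\zeta(\pi)=-x(\pi)\eta'(\pi)$ has the sign of $\mu(x)$. The statement about
$\Delta(x)$ follows from (\ref{disc}).
\end{proof}

Existence will come from shooting. Put
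\[
\cO=\{(b,\al)\in(0,\infty)^2:\ x'(t;b,\al)<0\text{ for }0<t\le\pi\},
\qquad\cO_b=\{\al:(b,\al)\in\cO\}.
\]
Closures and boundaries are taken in $(0,\infty)^2$.

\begin{lma}\label{shoot}
\begin{enumerate}
\item $\cO$ is open, $bp(0)\al^2>1$ on $\cO$, and every boundary point of $\cO$
gives a bell-shaped solution.
\item If there is a bell-shaped solution with $\mu\ne0$, then
$\cO_b\ne\emptyset$.
\item $\cO_b\ne\emptyset$ for $b\le b_1$, and $\cO_b=\emptyset$ for large $b$.
\item If $K\subset(b_1,\infty)$ is compact, the values of $\al$ for which
$x'(\cdot\,;b,\al)\le0$ on $[0,\pi]$ for some $b\in K$ form a bounded set.
\end{enumerate}
\end{lma}

\begin{proof}
(1) On $\cO$ we have $x''(0)=1/\al-bp(0)\al<0$ by Lemma \ref{conc}(1). This gives
the inequality and, with continuous dependence, the openness. At a boundary point
$x'\le0$ on $[0,\pi]$, so $x'<0$ on $(0,\pi)$. The point is not in $\cO$, so
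$x'(\pi)=0$.

(2) By Lemma \ref{sign}, a small change of $\al$ in a suitable direction makes
$x'(\pi)<0$. Since $x''(0)<0<x''(\pi)$, the perturbed solution has $x'<0$ on all
of $(0,\pi]$.

(3) By Lemma \ref{conc}(2), $\cO_b\ne\emptyset$ implies $\lambda(bp)>0$, which
fails for large $b$. Now let $b\le b_1$, and let $\psi$ be as in (\ref{wr}). The
function $u=x(\cdot\,;b,\al)/\al$ solves $u''+qu=\al^{-2}/u$, so $u\to\psi$ in
$C^2[0,\pi/2]$ as $\al\to\infty$. For large $\al$ it follows that $x'<0$ on
$(0,\pi/2]$ and
\[
\int_0^{\pi/2}qx|x'|\,dt\ge c_0\al^2,
\]
with $c_0>0$ independent of $\al$. Suppose that $x'$ has a first positive zero
$\tau\le\pi$. By (\ref{wr}),
\[
x(\tau)\int_0^\tau q\psi\,dt=-\psi'(\tau)x(\tau)=\int_0^\tau\frac\psi x\,dt
\ge\frac1\al\int_0^\tau\psi\,dt,
\]
so $x(\tau)\ge1/(q(0)\al)$. Multiplying (\ref{gen}) by $x'$ and integrating over
$[0,\tau]$, we get
\[
c_0\al^2\le\int_0^\tau qx|x'|\,dt=\log\frac\al{x(\tau)}\le\log\bigl(q(0)\al^2\bigr).
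\]
This fails for large $\al$. Hence all large $\al$ belong to $\cO_b$.

(4) Otherwise there are such solutions with $b_n\to b>b_1$ and $\al_n\to\infty$.
The solution of $\psi''+bp\psi=0$, $\psi(0)=1$, $\psi'(0)=0$ has a first positive
zero $t_0<\pi$. As in (3), $w_n\to-\psi'/\psi$ pointwise on $[0,t_0)$. This limit
is unbounded, whereas $w_n\le2/(\pi-t_0)$ on $[0,t_0)$ by Lemma \ref{conc}(3).
\end{proof}

We can now prove Theorem \ref{B}. Part (1) follows from Lemmas \ref{sym} and
\ref{conc}(1).

By Lemma \ref{shoot}, the set of $b>0$ with $\cO_b=\emptyset$ is closed,
nonempty, and disjoint from $(0,b_1]$. Let $b^*>b_1$ be its least element.

First, take $b_n\uparrow b^*$ and $\al_n\in\cO_{b_n}$. By Lemma \ref{shoot}(1)
and (4), a subsequence of $(b_n,\al_n)$ converges to a boundary point of $\cO$.
This gives a bell-shaped solution $x^*$ for $b=b^*$. Since $\cO_{b^*}=\emptyset$,
Lemma \ref{shoot}(2) forces
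\begin{equation}\label{deg}
\mu(x^*)=0.
\end{equation}
By Lemma \ref{key}(1), $x^*$ is the only bell-shaped solution for $b=b^*$. A
bell-shaped solution for some $b>b^*$ would satisfy $N_{b^*}(w)>0$ on $(0,\pi)$,
by (\ref{mono}). This is excluded by (\ref{deg}) and Lemma \ref{key}(3).

Next, let $b<b^*$. Then $\cO_b$ is open and nonempty, and its infimum is positive
and gives a bell-shaped solution $x_-$. If $b\le b_1$, Lemma \ref{key}(1) and (2)
show that there is no other, and that $\mu(x_-)>0$. If $b_1<b<b^*$, then $\cO_b$
is bounded, and its supremum gives a second bell-shaped solution $x_+$. By Lemma
\ref{key}(1) there is no third, and $\mu(x_-)>0>\mu(x_+)$.

Finally, part (3) follows from these signs and Lemmas \ref{ord} and \ref{sign}.
\qed

\section{Proof of Theorem \ref{A}}

From now on $p=1+\cos t$, and $b^*$ is the number given by Theorem \ref{B}. The
main task is to locate $b^*$. We use the substitution $Y=x^{4/3}$, which is the
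classical linearization of the Riccati expression $w''-4ww'+\frac{16}9w^3$.

\begin{lma}\label{up}
$b^*<1/4$.
\end{lma}

\begin{proof}
By Theorem \ref{B}(2), it suffices to show that there is no bell-shaped solution
for $b=1/4$. Suppose that $x$ is one, and let $Y=x^{4/3}$. Then $Y'=-\frac43wY$,
and (\ref{N}) gives
\[
\tfrac34Y'''=\bigl(-w''+4ww'-\tfrac{16}9w^3\bigr)Y
=\bigl(\tfrac29w^3+2qw-q'\bigr)Y.
\]
Since $Y'(0)=Y'(\pi)=0$, we also have
\[
\tfrac34\int_0^\pi Y'''\sin t\,dt=-\tfrac34\int_0^\pi Y'\sin t\,dt
=\int_0^\pi wY\sin t\,dt.
\]
Write $\sigma=\sin(t/2)$ and $\kappa=\cos(t/2)$. For $b=1/4$ we have
$2q-1=-\sigma^2$ and $-q'=\frac14\sin t$. Hence
\begin{equation}\label{int}
\int_0^\pi Y\sin t\,\bigl(\tfrac29w^3-\sigma^2w+\tfrac14\sin t\bigr)\,dt=0.
\end{equation}

Let $g\ge0$ be any function in $C^1[0,\pi]$. Since $w\ge0$,
\[
w^3-(3g^2w-2g^3)=(w-g)^2(w+2g)\ge0.
\]
Insert this in (\ref{int}), replace $wY$ by $-\frac34Y'$, and integrate by parts.
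The result is
\begin{equation}\label{S}
\int_0^\pi YS\,dt\le0,\qquad
S=\Bigl[\sin t\,\bigl(\tfrac12g^2-\tfrac34\sigma^2\bigr)\Bigr]'
+\tfrac14\sin^2t-\tfrac49g^3\sin t.
\end{equation}
The function $S$ does not involve the solution, so it remains to choose $g$ such
that $S>0$ on $(0,\pi)$. We take
\[
g=\sigma\nu,\qquad\nu=\frac{22+7\theta}{24},\qquad\theta=\tan^2\frac t4\in[0,1].
\]
The bracket in (\ref{S}) is then $\sigma^3\kappa(\nu^2-\frac32)$. Using
$(\sigma^3\kappa)'=\frac12\sigma^2(4\kappa^2-1)$ and $\sigma\theta'=\theta$, we
find that $S=\sigma^2T/36$, where
\[
T=18(4\kappa^2-1)\nu^2-72\kappa^2+27+21\kappa\theta\nu-32\kappa\sigma^2\nu^3.
\]
Now $\kappa=(1-\theta)/(1+\theta)$ and $\sigma^2=4\theta/(1+\theta)^2$. With
$n=22+7\theta$,
\begin{align*}
864(1+\theta)^3T
&=27(1+\theta)\bigl[(3-10\theta+3\theta^2)n^2-288(5-22\theta+5\theta^2)\bigr]\\
&\qquad+\theta(1-\theta)\,n\,\bigl[756(1+\theta)^2-8n^2\bigr]\\
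&=27(1+\theta)(12+2420\theta-2921\theta^2+434\theta^3+147\theta^4)\\
&\qquad-\theta(1-\theta)(68552+42756\theta-1344\theta^2-2548\theta^3)\\
&=324-2888\theta+12269\theta^2-23049\theta^3+16891\theta^4+1421\theta^5\\
&=(14-90\theta+129\theta^2)^2+(128-368\theta+557\theta^2)\\
&\qquad+171\theta^3+250\theta^4+1421\theta^5.
\end{align*}
This is positive for $\theta\ge0$, because $368^2<4\cdot128\cdot557$. Hence $S>0$
on $(0,\pi)$, contradicting (\ref{S}).
\end{proof}

\begin{lma}\label{low}
$b^*>0.24$.
\end{lma}

\begin{proof}
Write $c=\cos t$ and $U=5+4c$, and take
\[
v=P(c)\sin t,\qquad P(c)=\frac{10+c}{3U}.
\]
The derivatives with respect to $c$ are $P_c=-35/(3U^2)$ and
$P_{cc}=280/(3U^3)$. By (\ref{N}), $N_b(v)=(A-bB)\sin t$, where
\[
A=P+3cP_c+4cP^2-(1-c^2)(P_{cc}+4PP_c+2P^3),\qquad B=1+2(1+c)P.
\]
Expanding, we get
\begin{align*}
27U^3A&=1930+4920c+4280c^2+1342c^3+108c^4+2c^5,\\
27U^3B&=7875+20250c+17730c^2+5616c^3+288c^4.
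\end{align*}
Therefore
\[
27U^3(A-0.24B)=(40+60c+24.8c^2)-5.84c^3+c^4(38.88+2c).
\]
This is clearly positive for $0\le c\le1$. For $-1\le c\le0$ the last two terms
are nonnegative, and the quadratic is positive because $60^2<4\cdot40\cdot24.8$.

If $b^*\le0.24$, then (\ref{mono}) gives $N_{b^*}(v)>0$ on $(0,\pi)$. This
contradicts (\ref{deg}) and Lemma \ref{key}(3).
\end{proof}

We now complete the proof of Theorem \ref{A}.

First we place $b_1$ and $b_2$. The trial function $\cos(t/2)$ shows that
$b_1<1/6$. The positive eigenfunction $\psi$ belonging to $b_2$ is concave, so
\[
\psi'(0)=b_2\int_0^\pi p\psi\,dt\le b_2\,\psi'(0)\int_0^\pi t(1+\cos t)\,dt
=b_2\,\psi'(0)\Bigl(\frac{\pi^2}2-2\Bigr).
\]
Thus $b_2>1/3$. Parts (1) and (2) now follow from Theorem \ref{B} and Lemmas
\ref{up}, \ref{low} and \ref{nonres}. The solution $x_+$ is hyperbolic by Theorem
\ref{B}(3).

Next, let $1/6\le b<b^*$, $x=x_-$ and $V=q+x^{-2}$. We know that $\Delta(x)<2$,
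and we must show that $\Delta(x)>-2$. By (\ref{ric}),
$\int_0^\pi x^{-2}dt>\pi b$. Since $x^{-2}$ is increasing on $[0,\pi]$, we have
$\int_0^\pi x^{-2}\cos t\,dt\le0$. Hence
\begin{align*}
\int_0^\pi V\cos^2\frac t2\,dt&>\int_0^\pi q\cos^2\frac t2\,dt
=\frac{3\pi b}4\ge\frac\pi8,\\
\int_0^\pi V\sin^2\frac t2\,dt&\ge\frac{\pi b}4+\frac12\int_0^\pi x^{-2}dt
>\frac{3\pi b}4\ge\frac\pi8.
\end{align*}
Both $f=\cos(t/2)$ and $f=\sin(t/2)$ have $\int_0^\pi f'^2dt=\pi/8$. So the first
eigenvalue of $-d^2/dt^2-V$ is negative under the conditions $f'(0)=f(\pi)=0$,
and also under the conditions $f(0)=f'(\pi)=0$.

The first fact shows that $\eta$ vanishes in $(0,\pi)$. It vanishes only once in
$[0,\pi]$, so $\eta(\pi)<0$. Since $\chi>0$ on $(0,\pi]$, the second fact shows
that $\chi'(\pi)<0$. By (\ref{disc}), $\Delta(x)>-2$, and $x_-$ is elliptic.

Finally, we use the following theorem of H.~R\"ussmann \cite{Rus}. A fixed point
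of a real-analytic area-preserving map of the plane is Lyapunov stable if its
multipliers are $e^{\pm2\pi i\omega}$ with $\omega$ Diophantine. It applies to
the period map of (\ref{br}). By Lemma \ref{sign} and the implicit function
theorem, $x_-(0)$ and $\Delta(x_-)$ are analytic functions of $b\in(0,b^*)$. As
$b\uparrow b^*$, Lemma \ref{shoot}(1) and (4) and the uniqueness of $x^*$ give
$x_-\to x^*$. So $\Delta(x_-)<2$ tends to $2$, and is not constant. The preimage
of a null set under a nonconstant analytic function is null. Writing
$\Delta(x_-)=2\cos2\pi\omega$, we conclude that $\omega$ is Diophantine for
almost every $b\in[1/6,b^*)$. \qed\medskip

Three questions remain that our arguments do not answer.\medskip

\begin{enumerate}
\item By Lemma \ref{nonres}, any $b>b_2$ for which (\ref{br}) has no periodic
solution lies in the closure of a higher instability interval of the Mathieu
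equation. Which of these intervals contain such values, and are there only
finitely many that do?\medskip
\item For exactly which $b\in(0,b^*)$ is $x_-$ Lyapunov stable?\medskip
\item Does Theorem \ref{B} remain true when $1/x$ is replaced by $x^{-\gamma}$
with $1<\gamma<3$? The coefficient $2/9$ of the cubic term then becomes
$\gamma(3-\gamma)/9$, which is still positive, but the proof of Lemma
\ref{shoot}(3) needs a sharper estimate at $b=b_1$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BPS} V.~Bevc, J.L.~Palmer and C.~S\"usskind, \emph{On the design of the
transition region of axi-symmetric, magnetically focused beam valves}, J. British
Inst. Radio Engineers \textbf{18} (1958), 696--708.

\bibitem{CG} R.~Castelli and M.~Garrione, \emph{Some unexpected results on the
Brillouin singular equation: fold bifurcation of periodic solutions},
J. Differential Equations \textbf{265} (2018), 2502--2543.

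\bibitem{ChenLi} H.~Chen and Y.~Li, \emph{Stability and exact multiplicity of
periodic solutions of Duffing equations with cubic nonlinearities}, Proc. Amer.
Math. Soc. \textbf{135} (2007), 3925--3932.

\bibitem{Ding} T.~Ding, \emph{A boundary value problem for the periodic Brillouin
focusing system} (Chinese), Acta Sci. Natur. Univ. Pekinensis \textbf{11} (1965),
31--38.

\bibitem{GZ} M.~Garrione and M.~Zamora, \emph{Periodic solutions of the Brillouin
electron beam focusing equation}, Commun. Pure Appl. Anal. \textbf{13} (2014),
961--975.

\bibitem{MW} W.~Magnus and S.~Winkler, \emph{Hill's Equation}, Interscience, New
York, 1966.

\bibitem{Ort} R.~Ortega, \emph{Stability of a periodic problem of
Ambrosetti--Prodi type}, Differential Integral Equations \textbf{3} (1990),
275--284.

\bibitem{RCS} J.~Ren, Z.~Cheng and S.~Siegmund, \emph{Positive periodic solution
for Brillouin electron beam focusing system}, Discrete Contin. Dyn. Syst. Ser. B
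\textbf{16} (2011), 385--392.

\bibitem{Rus} H.~R\"ussmann, \emph{Stability of elliptic fixed points of analytic
area-preserving mappings under the Bruno condition}, Ergodic Theory Dynam.
Systems \textbf{22} (2002), 1551--1573.

\bibitem{Torres} P.J.~Torres, \emph{Existence and uniqueness of elliptic periodic
solutions of the Brillouin electron beam focusing system}, Math. Methods Appl.
Sci. \textbf{23} (2000), 1139--1143.

\bibitem{TorresBook} P.J.~Torres, \emph{Mathematical Models with Singularities},
Atlantis Press, Paris, 2015.

\bibitem{YeWang} Y.~Ye and X.~Wang, \emph{Nonlinear differential equations in
electron beam focusing theory} (Chinese), Acta Math. Appl. Sinica \textbf{1}
(1978), 13--41.

\bibitem{Zhang96} M.~Zhang, \emph{Periodic solutions of Li\'enard equations with
singular forces of repulsive type}, J. Math. Anal. Appl. \textbf{203} (1996),
254--269.

\bibitem{Zhang98} M.~Zhang, \emph{A relationship between the periodic and the
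Dirichlet BVPs of singular differential equations}, Proc. Roy. Soc. Edinburgh
Sect. A \textbf{128} (1998), 1099--1114.

\end{thebibliography}

\end{document}
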